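\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\x}{\mathbf{x}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}

\begin{document}

\title[$e$-positivity for $(3+1)$-free posets over finite fields]
{On $e$-positivity of chromatic symmetric functions of $(3+1)$-free posets
over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

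\begin{abstract}
At a prime power $q$, the chromatic quasisymmetric function of a natural unit
interval order records the Jordan types of the matrices over $\F$ supported on
the order. The same construction gives a symmetric $q$-analogue $X_P(\x;q)$ of
the chromatic symmetric function for every finite poset $P$. We prove that
$X_P(\x;q)$ is $e$-positive for every $(3+1)$-free poset and every prime power
$q$. When $P$ has no three-element chain, we express each coefficient as a
weighted count of flags. This removes the unit interval hypothesis from a
theorem of Cho and Huh, and proves the conjecture of Lewis and Morales that
the $q$-hit numbers of every board are nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{S} attached to each graph $G$ its chromatic symmetric function
$X_G(\x)$. The Stanley--Stembridge conjecture \cite{SS,S} asserts that $X_G(\x)$
is $e$-positive when $G$ is the incomparability graph of a $(3+1)$-free poset.
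It was reduced to unit interval orders by Guay-Paquet \cite{GP} and then proved
by Hikita \cite{Hi}. Shareshian and Wachs \cite{SW} defined a refinement
$X_G(\x,t)$ and conjectured that, for natural unit interval orders, its
$e$-coefficients lie in $\N[t]$. Cho and Huh \cite[Theorem 3.3]{CH} proved this
when $G$ is covered by two cliques, with a counting formula for each
coefficient. A recent preprint \cite{OAI} proves it for all natural unit
interval orders.

These refined results cover fewer posets than the original conjecture. For
example, Stanley and Stembridge \cite{SS} allow arbitrary edges between the two
cliques, while Cho and Huh need these edges to form a Ferrers shape. Outside
natural unit interval orders, $X_G(\x,t)$ need not even be symmetric.

In this paper we prove a $q$-analogue in the full generality of the original
conjecture. Gagnon \cite{Ga} showed that, for a natural unit interval order and
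a prime power $q$, the function $X_G(\x,q)$ can be computed from matrices over
$\F$. We take this description as the definition of a symmetric function
$X_P(\x;q)$ for an arbitrary poset $P$. It has integer coefficients, and modulo
$q-1$ it is Stanley's function. Our main result, Theorem~\ref{thm:main}, is that
\begin{center}
\emph{$X_P(\x;q)$ is $e$-positive for every $(3+1)$-free $P$ and every prime
power $q$.}
\end{center}
For two cliques joined by arbitrary edges, Theorem~\ref{thm:two} gives a counting
formula for every coefficient. In the Ferrers case it yields the coefficientwise
positivity of Cho and Huh.

The new ingredient is Theorem~\ref{thm:hit}, a positive formula for the $q$-hit
numbers of Lewis and Morales \cite{LM}. We obtain it by replacing the rows of a
board with arbitrary subspaces, which allows an induction on quotients by a
line. It proves their conjectures \cite[Section 6]{LM} that these numbers are
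nonnegative for all boards and lie in $\N[q-1]$ for complements of permutation
diagrams. To reach all $(3+1)$-free posets, we use this formula to carry out
Guay-Paquet's reduction over $\F$, and then apply Hikita's theorem.

The main theorem concerns values at prime powers. It does not imply the
coefficientwise theorem of \cite{OAI}, and it says nothing about
$e$-unimodality. In our generality a coefficientwise statement is false: the
coefficient $q^2-1$ occurs for the poset $2+2$, and some coefficients are not
polynomials in $q$. The hypothesis cannot be dropped either, since $e$-positivity
fails for the poset $3+1$ at every $q$.

Section~\ref{sec:pre} contains the background and the definition of $X_P(\x;q)$.
The two positivity theorems are proved in Section~\ref{sec:main}. In
Section~\ref{sec:poly} we identify cases in which the formulae are polynomial
in $q$.

\section{Preliminaries}\label{sec:pre}

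We first collect the earlier results that we use, and then define $X_P(\x;q)$.

\subsection{Chromatic quasisymmetric functions and known results}

Our notation for symmetric functions follows \cite{Mac}. We write
$[n]=\{1,\dots,n\}$, $[k]_t=1+t+\dots+t^{k-1}$ and $[k]_t!=[1]_t\cdots[k]_t$.
A symmetric function is \emph{$e$-positive} if its coefficients in the basis
$\{e_\la\}$ are nonnegative. Let $\Pi_t$ be the algebra homomorphism given on
power sums by $\Pi_t(p_k)=(t^k-1)p_k$.

All posets are finite. The \emph{incomparability graph} $\inc(P)$ joins two
elements of $P$ when they are incomparable. A poset is \emph{$(a+b)$-free} if no
induced subposet is the disjoint union of an $a$-element chain and a $b$-element
chain. A \emph{natural unit interval order} is a poset on $[n]$ such that
$i<_Pj$ implies $i<j$, and $i'\le i<_Pj\le j'$ implies $i'<_Pj'$. A poset is
isomorphic to one of these exactly when it is both $(3+1)$-free and $(2+2)$-free;
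see \cite{ScS} and \cite[Section 4]{SW}.

\begin{defn}[Shareshian--Wachs \cite{SW}]
Let $G$ be a graph on $[n]$. For $\kappa\colon[n]\to\{1,2,\dots\}$, put
$\x_\kappa=x_{\kappa(1)}\cdots x_{\kappa(n)}$. Let $\asc(\kappa)$ and
$\des(\kappa)$ count the edges $\{i<j\}$ with $\kappa(i)<\kappa(j)$ and with
$\kappa(i)>\kappa(j)$, respectively. Then
\[
X_G(\x,t)=\sum_{\kappa\text{ proper}}t^{\asc(\kappa)}\x_\kappa,
\qquad X_G(\x)=X_G(\x,1).
\]
\end{defn}

\begin{thm}\label{thm:known}
Let $G=\inc(P)$ for a natural unit interval order $P$ on $[n]$.
\begin{enumerate}
\item \textup{(Shareshian--Wachs \cite{SW})} $X_G(\x,t)$ is symmetric in $\x$.
\item \textup{(Carlsson--Mellit \cite[Section 3]{CM})} The sum
$\sum_\kappa t^{\des(\kappa)}\x_\kappa$ over all maps $\kappa$ is symmetric, and
$\Pi_t$ sends it to $(t-1)^nX_G(\x,t)$.
\item \textup{(Hikita \cite{Hi})} $X_G(\x,t)$ is $e$-positive for every real
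number $t>0$.
\end{enumerate}
\end{thm}

In \cite{CM} the proper colorings are also weighted by $\des$. By (1), reversing
the order of the colors shows that this gives the same function $X_G(\x,t)$.

\begin{rem}
The earlier results closest to ours are the following.
\begin{enumerate}
\item If $G$ is covered by two cliques, the $e$-coefficients of $X_G(\x)$ are
multiples of classical hit numbers \cite{SS}.
\item If moreover $G$ comes from a natural unit interval order, then
$X_G(\x,t)$ has $e$-coefficients in $\N[t]$ \cite{CH,HP}, and Abreu and Nigro
\cite{AN} expressed them through $q$-hit numbers of Ferrers boards.
Theorem~\ref{thm:two} extends their formula to all boards.
\item In the same case, $X_G(\x,t)$ is a combination of the functions of
rectangular boards, with $q$-hit numbers as weights. This identity is due to
Guay-Paquet; see \cite{CMP}. For $t=1$ he found such an expansion for all
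$(3+1)$-free posets \cite{GP}. Equation~\eqref{eq:convex} is its analogue over
$\F$.
\item For an arbitrary board, Chen and Selover \cite{CS} proved that the
first-order term in $q-1$ of each $q$-hit number is nonnegative.
\end{enumerate}
\end{rem}

\subsection{Basic setup}

From now on $q$ is a prime power. For a poset $P$ with $n$ elements, let $\n_P$
be the space of $P\times P$ matrices $A$ over $\F$ with $A_{uv}=0$ unless
$u<_Pv$. Every such matrix is nilpotent. We denote the standard basis vectors by
$\epsilon_v$.

For a nilpotent $n\times n$ matrix $A$, put
\[
F_A(\x)=\sum_{W_\bullet}\ \prod_{i\ge1}x_i^{\dim W_i/W_{i-1}},
\]
where the sum is over chains $0=W_0\subseteq W_1\subseteq\cdots$ of $A$-stable
subspaces with $W_i=\F^n$ for large $i$. It is classical that $F_A$ is the
modified Hall--Littlewood function of the Jordan type $\mu$ of $A$; see
\cite[Chapter III, Sections 2--4]{Mac}. That is, $F_A$ is symmetric and
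\begin{equation}\label{eq:HL}
\Pi_qF_A=q^{\,n+\sum_i(i-1)\mu_i}\,(1-q^{-1})^{l(\mu)}
\prod_{i\ge1}[m_i(\mu)]_{1/q}!\ \cdot\mathsf P_\mu(\x;q^{-1}).
\end{equation}
Here $l(\mu)$ is the number of parts and $m_i(\mu)$ is the number of parts equal
to $i$. The Hall--Littlewood functions $\mathsf P_\mu(\x;t)$ are unitriangular
over $\Z[t]$ in the monomial basis, and $\mathsf P_\mu(\x;1)=m_\mu$.

\begin{defn}
For any poset $P$ with $n$ elements, let
\[
X_P(\x;q)=\frac{1}{(q-1)^n\,|\n_P|}\sum_{A\in\n_P}\Pi_qF_A
=\sum_{\la\vdash n}C_\la\, e_\la .
\]
\end{defn}

Transposition preserves Jordan types, so $P$ and its dual have the same
function. The next lemma justifies the definition. Its first part is a form of
Gagnon's theorem \cite{Ga}.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $P$ is a natural unit interval order, then
$X_P(\x;q)=X_{\inc(P)}(\x,t)|_{t=q}$.
\item For every poset $P$, the $C_\la$ are integers and
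$X_P(\x;q)\equiv X_{\inc(P)}(\x)\pmod{q-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group of invertible upper triangular matrices preserves $\n_P$ under
conjugation. Each of its orbits on chains contains exactly one coordinate chain
$W^\kappa_c=\langle\epsilon_j:\kappa(j)\le c\rangle$, and this orbit has
$q^{\#\{i<j\,:\,\kappa(i)>\kappa(j)\}}$ elements. The proportion of $A\in\n_P$
that stabilize a given chain in the orbit is
$q^{-\#\{i<_Pj\,:\,\kappa(i)>\kappa(j)\}}$. So the average of $F_A$ is
$\sum_\kappa q^{\des(\kappa)}\x_\kappa$, and Theorem~\ref{thm:known}(2) applies.

(2) By Burnside's lemma, the coefficients of the average of $F_A$ count orbits
of the group $1+\n_P$ on chains. Also
$\Pi_qh_k=\sum_j(-1)^jq^{k-j}h_{k-j}e_j$, so $\Pi_q$ preserves integrality.
Hence $(q-1)^nC_\la\in\Z$.

By \eqref{eq:HL} we have $\Pi_qF_A=(q-1)^{l(\mu)}R_\mu$, where $R_\mu$ has
coefficients in $\Z[1/q]$ and $R_\mu\equiv\prod_im_i(\mu)!\cdot m_\mu$ modulo
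$q-1$. Let $c(A)$ be the number of components of the graph on $P$ whose edges
are the nonzero entries of $A$. The orbit of $A$ under conjugation by diagonal
matrices has size $(q-1)^{n-c(A)}$. Summing over these orbits gives
\[
X_P(\x;q)=|\n_P|^{-1}\sum_{\text{orbits}}(q-1)^{l(\mu)-c(A)}R_\mu .
\]
The matrix $A$ is block diagonal along the components, so $l(\mu)\ge c(A)$. Thus
$C_\la\in\Z[1/q]$, and therefore $C_\la\in\Z$.

Equality $l(\mu)=c(A)$ means that each component carries a single Jordan block.
For a component of size $k$, this happens exactly when it is a chain of $P$ and
the $k-1$ entries between consecutive elements are nonzero. Such blocks form
$q^{\binom{k-1}2}$ orbits. Modulo $q-1$, each partition of $P$ into chains of
sizes $\mu$ therefore contributes $\prod_im_i(\mu)!\cdot m_\mu$, and nothing else
contributes. The total is $X_{\inc(P)}(\x)$.
\end{proof}

\begin{rem}\label{rem:law}
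Let $P_\la$ be the ordinal sum of antichains of sizes $\la_1,\la_2,\dots$. Then
$\n_{P_\la}$ consists of the strictly block upper triangular matrices, and
Lemma~\ref{lem:basic}(1) gives $X_{P_\la}(\x;q)=\prod_i[\la_i]_q!\cdot e_\la$.
The functions \eqref{eq:HL} are linearly independent. So the distribution of
Jordan types on $\n_P$ is the combination of those on the spaces $\n_{P_\la}$
with weights $C_\la/\prod_i[\la_i]_q!$. Thus $e$-positivity says that a random
element of $\n_P$ has the Jordan type of a random strictly block upper
triangular matrix with suitably random block sizes.
\end{rem}

\section{Two $e$-positive classes of posets}\label{sec:main}

We first treat posets without a three-element chain. The formula obtained there
is then used for all $(3+1)$-free posets.

\subsection{Posets without a three-element chain}

Let $V$ be an $m$-dimensional vector space over $\F$, and let $L=(L_1,\dots,L_r)$
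be a sequence of subspaces with $r\le m$. Put $\delta=\sum_i\dim L_i$. The
\emph{rank} $\rk\mathbf v$ of $\mathbf v\in L_1\times\dots\times L_r$ is the
dimension of the span of its entries. Let $\rho_L(k)$ be the proportion of
$\mathbf v$ with rank $k$. Define
\[
\phi_{m,k}(z)=\prod_{i=0}^{k-1}\frac{z-q^i}{q^m-q^i}\qquad(0\le k\le m)
\]
and
\begin{equation}\label{eq:H}
H_L(z)=\sum_{j=0}^rH_j(L)z^j
=q^{\binom r2}\frac{[m]_q!}{[m-r]_q!}\sum_{\mathbf v}\phi_{m,\rk\mathbf v}(z).
\end{equation}

A \emph{board} $B\subseteq[r]\times[m]$ gives the subspaces
$L_i=\langle\epsilon_c:(i,c)\in B\rangle$. If $(q-1)^kM_k$ is the number of rank
$k$ matrices supported on $B$, then \eqref{eq:H} reads
\[
H_L(z)=q^{\binom r2}\sum_{k=0}^rM_k\frac{[m-k]_q!}{[m-r]_q!}
\prod_{i=0}^{k-1}(zq^{-i}-1).
\]
In this case the $H_j(L)$ are the \emph{$q$-hit numbers} of $B$ defined in
\cite{LM}.

For a line $K\subseteq V$, let $L/K$ be the sequence of images of
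$L_2,\dots,L_r$ in $V/K$. It need not come from a board even if $L$ does, which
is why we allow arbitrary subspaces. Let $\chi(\cdot)$ be $1$ or $0$ according
as its argument is true or false.

\begin{lem}\label{lem:rec}
For $r\ge1$, summing over all lines $K\subseteq V$,
\[
H_L(z)=\sum_Kz^{\chi(K\subseteq L_1)}\,
q^{\,r-1+\#\{i\ge2\,:\,K\subseteq L_i\}}\,H_{L/K}(z/q).
\]
\end{lem}

\begin{proof}
Fix $v_2,\dots,v_r$, and let $W$ be their span, of dimension $k\le m-1$. For a
line $K$ put $k(K)=\dim(W+K)/K$. The definition of $\phi$ gives
\begin{equation}\label{eq:one}
\phi_{m,a+1}(z)=\frac{z-1}{q^m-1}\,\phi_{m-1,a}(z/q)\qquad(0\le a\le m-1).
\end{equation}
We claim that
\begin{equation}\label{eq:two}
\phi_{m,k}(z)=\frac1{[m]_q}\sum_K\phi_{m-1,k(K)}(z/q).
\end{equation}
This is clear for $k=0$. For $k\ge1$, we have $k(K)=k-1$ for the $[k]_q$ lines
in $W$, and $k(K)=k$ for the others. So the right side of \eqref{eq:two} is
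\[
\frac{\phi_{m-1,k-1}(z/q)}{q^m-1}
\left((q^k-1)+(q^m-q^k)\frac{z-q^k}{q^m-q^k}\right),
\]
which equals $\phi_{m,k}(z)$ by \eqref{eq:one}.

Now sum over $v_1\in L_1$. Use \eqref{eq:two} for $v_1=0$, and \eqref{eq:one}
for the $q-1$ nonzero vectors on each line $K\subseteq L_1$. We get
\[
\sum_{v_1\in L_1}\phi_{m,\rk\mathbf v}(z)
=\frac1{[m]_q}\sum_K\bigl(1+(z-1)\chi(K\subseteq L_1)\bigr)\,
\phi_{m-1,k(K)}(z/q).
\]
Finally sum over $v_2,\dots,v_r$. The number $k(K)$ is the rank of their images
in $V/K$, and the fibers of $L_i\to(L_i+K)/K$ have size
$q^{\chi(K\subseteq L_i)}$. Multiplying by $q^{\binom r2}[m]_q!/[m-r]_q!$ gives
the formula.
\end{proof}

By a \emph{flag} we mean a chain $0=V_0\subset V_1\subset\dots\subset V_r$ of
subspaces of $V$ with $\dim V_i=i$. Call $i\in[r]$ a \emph{hit} of the flag if
$V_i\subseteq V_{i-1}+L_i$, and a \emph{miss} otherwise. Put
\[
\wt(V_\bullet)=\sum_{i=1}^r\dim(L_i\cap V_{i-1})+\sum_{i\text{ a miss}}(i-1).
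\]

\begin{thm}\label{thm:hit}
For every sequence $L$ of $r\le m$ subspaces of $V$ and every $j$,
\[
H_j(L)=\sum_{V_\bullet\text{ with exactly }j\text{ hits}}q^{\wt(V_\bullet)}.
\]
Consequently the $q$-hit numbers of every board are nonnegative integers.
\end{thm}

\begin{proof}
We use induction on $r$. For $r=0$ we have $H_L(z)=1$ and there is one flag.

Let $r\ge1$. The flags with $V_1=K$ correspond to the flags $V_\bullet/K$ for
$L/K$. The index $1$ is a hit exactly when $K\subseteq L_1$. An index $i\ge2$ is
a hit exactly when $i-1$ is a hit of $V_\bullet/K$. For $i\ge2$, passing to
$V/K$ preserves $\dim(L_i+V_{i-1})/V_{i-1}$ and lowers $\dim L_i$ by
$\chi(K\subseteq L_i)$. It therefore lowers $\dim(L_i\cap V_{i-1})$ by the same
amount. So if $V_\bullet/K$ has $h$ hits, then
\[
\wt(V_\bullet)=\wt(V_\bullet/K)+\#\{i\ge2:K\subseteq L_i\}+(r-1-h).
\]
Hence the generating function of flags by hits and weight satisfies the
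recursion of Lemma~\ref{lem:rec}.
\end{proof}

\begin{cor}\label{cor:mix}
Let $L^{(j)}=(V,\dots,V,0,\dots,0)$ have $j$ entries $V$ and $r-j$ entries $0$.
Then
\[
\rho_L=\sum_{j=0}^r\pi_j\,\rho_{L^{(j)}},\qquad\text{where}\quad
\pi_j=q^{\,mj-\binom r2-\delta}\,\frac{[m-r]_q!}{[m]_q!}\,H_j(L).
\]
The numbers $\pi_j$ are nonnegative and have sum $1$.
\end{cor}

\begin{proof}
By \eqref{eq:H}, $\sum_k\rho_L(k)\phi_{m,k}(z)=\sum_j\pi_j(z/q^m)^j$. Setting
$z=q^m$ gives $\sum_j\pi_j=1$, and $\pi_j\ge0$ by Theorem~\ref{thm:hit}. For
$L^{(j)}$ every flag has exactly $j$ hits, so
$\sum_k\rho_{L^{(j)}}(k)\phi_{m,k}(z)=(z/q^m)^j$. The polynomials $\phi_{m,k}$
have distinct degrees, so we may compare their coefficients.
\end{proof}

Now let $P$ be a poset with $n$ elements and no three-element chain.
Equivalently, $\inc(P)$ is covered by two cliques. Write $P=D\sqcup U$ so that
$x<_Py$ implies $x\in D$ and $y\in U$. After passing to the dual if necessary,
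we have $U=\{u_1,\dots,u_r\}$ and $s=|D|\ge r$. For $m\ge s$, regard $\F^D$ as a
coordinate subspace of $V=\F^m$, and put
\[
L_i=\langle\epsilon_x:x<_Pu_i\rangle,\qquad H^m_j(P)=H_j(L).
\]
Then $\delta$ is the number of pairs $x<_Py$. Theorem~\ref{thm:hit} expresses
$H^m_j(P)$ as a weighted count of flags in $\F^m$.

\begin{thm}\label{thm:two}
With this notation,
$X_P(\x;q)=\sum_{\ell=0}^rC_{(n-\ell,\ell)}\,e_{(n-\ell,\ell)}$, where
\begin{align*}
C_{(n-\ell,\ell)}&=q^{\ell(n-\ell)-\binom r2-\delta}\,[\ell]_q!\,
[s-\ell-1]_q!\,[n-2\ell]_q\,H_\ell^{\,n-\ell-1}(P)\qquad(0\le\ell<r),\\
C_{(s,r)}&=q^{rs-\binom r2-\delta}\,[r]_q!\,[s-r]_q!\,H_r^{\,s}(P).
\end{align*}
Consequently $X_P(\x;q)$ is $e$-positive.
\end{thm}

\begin{proof}
Every $A\in\n_P$ satisfies $A^2=0$, so its Jordan type is determined by its
rank. The rank has distribution $\rho_L$. For $0\le k\le r$, let $\sigma_k$ be
the distribution of the rank of a uniformly random $(n-k)\times k$ matrix. It is
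supported on $\{0,\dots,k\}$ and is nonzero at $k$. Hence
$\rho_L=\sum_{k=0}^r\beta_k\sigma_k$ for unique numbers $\beta_k$. By
Remark~\ref{rem:law},
\[
X_P(\x;q)=\sum_{k=0}^r\beta_k\,[k]_q!\,[n-k]_q!\,e_{(n-k,k)}.
\]

Fix $\ell$. Put $m=n-\ell-1$ if $\ell<r$, and $m=s$ if $\ell=r$. In both cases
$m\ge s\ge r$. For a function $\sigma$ on $\{0,\dots,r\}$, let $\theta(\sigma)$
be the coefficient of $z^\ell$ in $\sum_a\sigma(a)\phi_{m,a}(z)$. By
\eqref{eq:H},
\[
\theta(\rho_L)=q^{-\binom r2-\delta}\,\frac{[m-r]_q!}{[m]_q!}\,H^m_\ell(P).
\]

If $k<\ell$, then $\theta(\sigma_k)=0$ for reasons of degree. If $\ell<k\le r$,
then $\sigma_k$ is the rank distribution for $k$ copies of a subspace
$W\subseteq\F^m$ of dimension $n-k$. The codimension of $W$ is $k-\ell-1$, and
$V_i+W\supsetneq V_{i-1}+W$ at each miss $i$. So every flag has at least
$\ell+1$ hits, and $\theta(\sigma_k)=0$ by Theorem~\ref{thm:hit}. It follows
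that $\beta_\ell=\theta(\rho_L)/\theta(\sigma_\ell)$, where
\[
\theta(\sigma_\ell)=q^{-\ell(n-\ell)}\prod_{i=0}^{\ell-1}
\frac{q^{n-\ell}-q^i}{q^m-q^i}
=\begin{cases}
q^{-\ell(n-\ell)}\,[n-\ell]_q/[n-2\ell]_q&\text{if }\ell<r,\\
q^{-rs}&\text{if }\ell=r.
\end{cases}
\]
Multiplying $\beta_\ell$ by $[\ell]_q!\,[n-\ell]_q!$ gives the two formulae.
\end{proof}

\begin{example}\label{ex:22}
Let $P=2+2$, so that $\inc(P)$ is the $4$-cycle. Here $r=s=\delta=2$, and
$L_1,L_2$ are distinct lines.

In $\F^2$, the choice $V_1=L_1$ has two hits and weight $0$, and $V_1=L_2$ has no
hits. Each of the other $q-1$ lines has one hit and weight $0$. So $H^2_2=1$ and
$H^2_1=q-1$.

In $\F^3$, the flags without hits are $q+1$ flags of weight $2$ with $V_1=L_2$,
and $(q^2+q-1)q$ flags of weight $1$ with $V_1\ne L_1,L_2$. So
$H_0^3=q^3(q+2)$, and
\[
X_{2+2}(\x;q)=(q+2)[4]_q\,e_4+(q^2-1)\,e_{(3,1)}+q[2]_q\,e_{(2,2)}.
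\]
At $q=1$ this is $12e_4+2e_{(2,2)}$, the chromatic symmetric function of the
$4$-cycle.
\end{example}

The positivity theorem of Cho and Huh is a special case.

\begin{cor}[\cite{CH,HP}]
If $P$ is a natural unit interval order without a three-element chain, then the
$e$-coefficients of $X_{\inc(P)}(\x,t)$ lie in $\N[t]$.
\end{cor}

\begin{proof}
Since $P$ is $(2+2)$-free, the $L_i$ are totally ordered by inclusion. After
reordering the basis, they are fixed by the upper triangular group. Hits and
weights are then constant on the orbits of this group. The orbits are indexed by
the coordinate flags, and each has size $q^a$ with $a$ independent of $q$. So
Theorem~\ref{thm:two} gives each coefficient as a fixed element of
$\N[q,q^{-1}]$. By Lemma~\ref{lem:basic}(1), it agrees with the corresponding
coefficient of $X_{\inc(P)}(\x,t)$ at infinitely many points, hence identically.
\end{proof}

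\subsection{All $(3+1)$-free posets}

The \emph{down-set} and \emph{up-set} of $x\in P$ are $\{y:y<x\}$ and
$\{y:y>x\}$. Two elements are \emph{twins} if they have the same down-set and
the same up-set. Call $(a,b,c,d)$ a \emph{cross} if
\[
a<b,\qquad c<d,\qquad a\not<d,\qquad c\not<b.
\]
By transitivity, each of $a,b$ is then distinct from and incomparable to each of
$c,d$. So crosses are the induced copies of $2+2$. The next lemma is a small part
of the structure theory of Guay-Paquet, Morales and Rowland \cite{GMR}. We
include a proof.

\begin{lem}\label{lem:structure}
Let $P$ be a $(3+1)$-free poset that contains a cross. There are disjoint
antichains $D,U\subseteq P$ with the following properties.
\begin{enumerate}
\item No element of $U$ is below an element of $D$.
\item Each element outside $D\cup U$ is below all of $D$, above all of $D$, or
incomparable to all of $D$. The same holds with $U$ in place of $D$.
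\item There is a cross $(a,b,c,d)$ with $a,c\in D$ and $b,d\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
In any cross, $b$ and $d$ have the same up-set. Indeed, if $x>b$, then $d$ is
comparable to some element of the chain $a<b<x$, and the only possibility is
$d<x$. The reverse inclusion is symmetric. Dually, $a$ and $c$ have the same
down-set.

Given subsets $D$ and $U$, form a graph on $D$ and a graph on $U$ by joining $a$
to $c$, and $b$ to $d$, for every cross as in (3). Call $(D,U)$ \emph{linked} if
$|D|,|U|\ge2$ and both graphs are connected. A single cross gives a linked pair.
Choose a linked pair with $|D|+|U|$ as large as possible. It satisfies (3).

The elements of $D$ share a down-set and those of $U$ share an up-set, so both
sets are antichains. Each $u\in U$ is above some element of $D$. Hence $u$ is
neither in $D$ nor below an element of $D$. This proves disjointness and (1).

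Suppose that $x\notin D\cup U$ is above some but not all elements of $D$. By
connectedness there is a cross as in (3) with $a<x$ and $c\not<x$. Then
$(a,x,c,d)$ is a cross, so $(D,U\cup\{x\})$ is linked, a contradiction. Dually,
$x$ cannot be below some but not all elements of $U$. Together with the shared
down-set and up-set, this proves (2).
\end{proof}

\begin{thm}\label{thm:main}
Let $P$ be a $(3+1)$-free poset and $q$ a prime power. Then $X_P(\x;q)$ is a
convex combination of functions $X_{\inc(Q)}(\x,t)|_{t=q}$ with $Q$ a natural
unit interval order. Consequently every coefficient $C_\la$ of $X_P(\x;q)$ is a
nonnegative integer.
\end{thm}

\begin{proof}
The second assertion follows from the first by Theorem~\ref{thm:known}(3) and
Lemma~\ref{lem:basic}(2). We prove the first by induction on the number of twin
classes. If $P$ has no cross, then it is isomorphic to a natural unit interval
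order and Lemma~\ref{lem:basic}(1) applies.

Otherwise take $D$, $U$ and $(a,b,c,d)$ from Lemma~\ref{lem:structure}. Passing
to the dual if necessary, assume that $U=\{u_1,\dots,u_r\}$ with $r\le m=|D|$.
For $0\le j\le r$, let $\gamma_j\colon P\to P$ be the map that fixes every
element outside $D\cup U$ and sends
\[
D\mapsto a,\qquad u_1,\dots,u_j\mapsto b,\qquad u_{j+1},\dots,u_r\mapsto d.
\]
Define a poset $P^{(j)}$ on the same set by declaring $x\prec y$ when
$\gamma_j(x)<_P\gamma_j(y)$. By Lemma~\ref{lem:structure}, it differs from $P$
only in the relations between $D$ and $U$, which become
$D\times\{u_1,\dots,u_j\}$.

The poset $3+1$ has no pair of distinct twins. So $\gamma_j$ would be injective
on any induced copy of $3+1$ in $P^{(j)}$, and would carry it to one in $P$.
Hence $P^{(j)}$ is $(3+1)$-free.

If $\gamma_j(x)$ and $\gamma_j(y)$ are twins in $P$, then $x$ and $y$ are twins
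in $P^{(j)}$. Every twin of $c$ is below $d$ and not below $b$, and no element of
the image of $\gamma_j$ has this property. Hence $P^{(j)}$ has fewer twin classes
than $P$.

Write a matrix in $\n_P$ as $A_0+M$, where $A_0\in\n_{P^{(0)}}$ and $M$ is
supported on $D\times U$. Divide the rows and columns into the blocks $D$, $U$
and singletons. By Lemma~\ref{lem:structure}, each block of $\n_{P^{(0)}}$ is
either zero or unrestricted. So conjugation by $GL(\F^D)\times GL(\F^U)$
preserves $\n_{P^{(0)}}$. This group is transitive on the $D\times U$ matrices of
each rank. Therefore, for an arbitrary $D\times U$ matrix $M$, the average of
$(q-1)^{-n}\Pi_qF_{A_0+M}$ over $A_0\in\n_{P^{(0)}}$ depends only on $k=\rk M$.
Call it $f_k$.

Let $L_i=\langle\epsilon_x:x\in D,\ x<_Pu_i\rangle\subseteq\F^D$. For the poset
$P$ the columns of $M$ range over $L_1\times\dots\times L_r$, and for $P^{(j)}$
they range over the subspaces of $L^{(j)}$. Corollary~\ref{cor:mix} gives
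\begin{equation}\label{eq:convex}
X_P(\x;q)=\sum_k\rho_L(k)f_k=\sum_{j=0}^r\pi_j\sum_k\rho_{L^{(j)}}(k)f_k
=\sum_{j=0}^r\pi_j\,X_{P^{(j)}}(\x;q).
\end{equation}
This is a convex combination, and the induction hypothesis applies to each
$P^{(j)}$.
\end{proof}

No larger class of posets closed under taking induced subposets has this
positivity.

\begin{cor}
Fix a prime power $q$. A poset $P$ is $(3+1)$-free if and only if $X_Q(\x;q)$ is
$e$-positive for every induced subposet $Q$ of $P$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $X_{3+1}(\x;q)$ is not
$e$-positive. Suppose that it is. The Jordan type $(3,1)$ occurs in $\n_{3+1}$,
so in Remark~\ref{rem:law} some $\la$ with at least three parts has positive
weight. For such $\la$, the space $\n_{P_\la}$ contains $\n_{P_{(2,2)}}$, and
hence a matrix of type $(2,2)$. Then this type occurs in $\n_{3+1}$. But every
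matrix in $\n_{3+1}$ has a Jordan block of size one.
\end{proof}

\section{Some polynomial formulae}\label{sec:poly}

The coefficients $C_\la$ are not always polynomials in $q$. Let $P$ be the
incidence poset of the points and lines of the Fano plane, and let $N(q)$ count
the invertible $7\times7$ matrices supported on its incidence relation. By
Theorem~\ref{thm:two} and \eqref{eq:H},
\[
C_{(7,7)}=q^7\,[7]_q!\,N(q)/(q-1)^7 .
\]
Stembridge \cite{St} showed that $N(q)$ is given by different polynomials for
even and odd $q$. We now describe two situations in which polynomiality holds.

\subsection{Unions of two Ferrers boards}

\begin{thm}\label{thm:poly}
Fix two linear orders on $[m]$. Let $B\subseteq[r]\times[m]$, with $r\le m$, be a
board in which every row is the union of an initial segment of the first order
and an initial segment of the second. Then each $q$-hit number of $B$ is a
polynomial in $q-1$ with nonnegative integer coefficients.
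\end{thm}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $E_\bullet$ and
$E'_\bullet$ be the complete coordinate flags of the two orders. Each $L_i$ has
the form $E_a+E'_b$.

For a nonempty $T\subseteq[m]$, there are $(q-1)^{|T|-1}$ lines $K$ spanned by a
vector with support $T$. Whether $K\subseteq E_a+E'_b$ depends only on $T$.
Hence so do the exponents in Lemma~\ref{lem:rec}, and the dimensions of the
images of all the $E_a+E'_b$ in $V/K$.

After one repeated term is deleted from each, the images of $E_\bullet$ and
$E'_\bullet$ are complete flags in $V/K$. By the Bruhat decomposition they are
the coordinate flags of two orderings of a common basis, and the permutation
relating the orderings is determined by the dimensions just mentioned. So $L/K$
is isomorphic to the sequence of a board in $[r-1]\times[m-1]$ of the same kind.
This board depends on $T$ but not on $K$ or $q$. Grouping the terms of
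Lemma~\ref{lem:rec} by $T$ completes the induction.
\end{proof}

\begin{cor}
For a permutation $w$ of $[m]$, let $I_w=\{(i,w_j):i<j,\ w_i<w_j\}$ be its
diagram. The $q$-hit numbers of the complement of $I_w$ in $[m]\times[m]$ lie in
$\N[q-1]$.
\end{cor}

\begin{proof}
Row $i$ of the complement is $\{1,\dots,w_i\}\cup\{w_1,\dots,w_i\}$.
\end{proof}

\subsection{Intersections of two interval orders}

An \emph{interval order} is a $(2+2)$-free poset, or equivalently a poset whose
down-sets are totally ordered by inclusion. Intersections of two interval orders
include all unit interval orders and all posets of dimension two. To treat them
we need a reciprocity, which for boards is in \cite{LM}. Let $L^\perp$ be the
sequence of annihilators of the $L_i$ in the dual space.

\begin{lem}\label{lem:recip}
$H_j(L)=q^{\delta-mj}H_{r-j}(L^\perp)$.
\end{lem}

\begin{proof}
Let $W$ be a uniformly random $a$-dimensional subspace of $V$. It contains a
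given $k$-dimensional subspace with probability $\phi_{m,k}(q^a)$. So at $z=q^a$
the sum over $\mathbf v$ in \eqref{eq:H} is the expected value of
$\prod_i|L_i\cap W|$. Since
$|L_i^\perp\cap W^\perp|=q^{m-a-\dim L_i}|L_i\cap W|$, we obtain
\[
z^rH_{L^\perp}(q^m/z)=q^{mr-\delta}H_L(z)
\]
for $z=1,q,\dots,q^m$. Both sides are polynomials of degree at most $r\le m$, so
they are equal. Now compare the coefficients of $z^j$.
\end{proof}

\begin{thm}
Let $P$ be a $(3+1)$-free poset whose order relation is the intersection of two
interval orders. Then each coefficient $C_\la$ of $X_P(\x;q)$ is a polynomial in
$q$ that is nonnegative at every real number $q\ge1$.
\end{thm}

\begin{proof}
We follow the induction in the proof of Theorem~\ref{thm:main}, in which the
choices of posets do not depend on $q$. The hypothesis passes to the dual of
$P$. It also passes to each $P^{(j)}$, by pulling back both interval orders along
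$\gamma_j$.

Each set $\{x\in D:x<_Pu_i\}$ is the intersection of members of two fixed chains
of subsets of $D$. Taking complements, we see that $L^\perp$ comes from a board
as in Theorem~\ref{thm:poly}. By Lemma~\ref{lem:recip}, each $\pi_j$ in
\eqref{eq:convex} is given by an element of $\mathbb Q(q)$ that is finite and
nonnegative on $[1,\infty)$. By induction and Theorem~\ref{thm:known}(3), the
same is true of $C_\la$.

Write $C_\la=g+h$ with $g\in\mathbb Q[q]$ and $h(q)\to0$ as $q\to\infty$. By
Lemma~\ref{lem:basic}(2), a fixed positive integer multiple of $h$ takes integer
values at all prime powers. So $h$ vanishes at all large prime powers, and $h=0$.
\end{proof}

Example~\ref{ex:22} shows that the range $q\ge1$ cannot be extended to any
$0<q<1$.

\end{document}
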